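\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\newcommand{\cO}{\mathcal O}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\newcommand{\tr}{^{\mathsf T}}
\newcommand{\nash}[1]{\langle #1\rangle}

\begin{document}

\title[Algebraic approximation on CR manifolds]{A short proof of the
algebraic approximation theorem for CR manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Mir says that, on a real-algebraic CR manifold with CR orbits
of constant dimension, a holomorphic solution of real polynomial equations
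can be approximated to any order by complex-algebraic solutions. We give a
short proof. Like the original one, it ends with Popescu's nested
approximation theorem. The reduction to that theorem now uses only linear
algebra, the rank and Frobenius theorems, and Baire's theorem.

\vskip 0.5\baselineskip

\noindent{\sc R\'esum\'e.} D'apr\`es un th\'eor\`eme de Mir, sur une
vari\'et\'e CR alg\'ebrique r\'eelle \`a orbites de dimension constante,
toute solution holomorphe d'\'equations polynomiales r\'eelles s'approche
\`a tout ordre par des solutions alg\'ebriques complexes. Nous en donnons
une preuve courte, par une r\'eduction \'el\'ementaire au th\'eor\`eme
d'approximation embo\^{\i}t\'ee de Popescu.
\end{abstract}

\maketitle

\section{Introduction}

By Artin's theorem \cite{A69}, algebraic power series are dense, for the
Krull topology, among the analytic solutions of a polynomial system. The
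theorem does not apply directly when the equations involve both a
holomorphic map and its conjugate and hold only on a real submanifold,
because it gives no way of keeping the approximations holomorphic.

Following \cite{Mi12}, a real-algebraic CR submanifold $M\subset\C^N$ is
said to have the \emph{Nash--Artin approximation property} if the following
holds. Let $p\in M$, let $S'\subset\C^N\times\C^{N'}$ be a real-algebraic
set, and let $f\colon(\C^N,p)\to\C^{N'}$ be a holomorphic germ with
$(Z,f(Z))\in S'$ for all $Z\in M$ near $p$. Then for each $\ell$ some
complex-algebraic germ $f^\ell\colon(\C^N,p)\to\C^{N'}$ has the same
$\ell$-jet at $p$ as $f$ and satisfies $(Z,f^\ell(Z))\in S'$ for all
$Z\in M$ near $p$.

The \emph{CR orbit} of a point of $M$ is the germ of submanifold swept out
by the short piecewise smooth curves that start there and are tangent to
the complex tangent bundle. The manifold is \emph{minimal} at the point if
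this orbit is open in $M$. Our purpose is to give a simpler proof of the
main theorem of \cite{Mi12}.

\begin{Thm}[Mir]\label{t:main}
If all CR orbits of a real-algebraic CR submanifold $M\subset\C^N$ have the
same dimension, then $M$ has the Nash--Artin approximation property.
\end{Thm}

Under nondegeneracy conditions the map $f$ is itself algebraic; see
\cite{W77,BER96,CMS99,Z99}. For arbitrary targets, approximation was first
obtained by Meylan, Mir and Zaitsev \cite{MMZ03a,MMZ03b} when $M$ is
minimal somewhere. Lamel and Mir \cite{LM10} brought in Popescu's theorem
\cite{P86} to treat equivalences of nonminimal manifolds. The survey
\cite{Mi14} describes this subject, and Rond \cite{R19} showed that the
property can fail for manifolds that are not CR. Our argument also gives,
with no further work, the following results of \cite{MMZ03b} and
\cite{Mi12}.

\begin{Thm}\label{t:min}
A connected real-algebraic CR submanifold that is minimal at some point has
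the Nash--Artin approximation property. So does every smooth real-algebraic
hypersurface.
\end{Thm}

We now describe the proof. In suitable coordinates $(x,u)$, the orbits are
the level sets of $u$. As in \cite{Mi12}, the main point is that functions
which are algebraically independent over $\C\{u\}[x]$ remain independent,
together with their conjugates, on the complexification of $M$. This is
Proposition~\ref{p:indep}, a variant of \cite[Proposition~3.7]{Mi12} and
\cite[Proposition~4.3]{MMZ03a}. In \cite{Mi12} the whole argument takes
place at the base point, where denominators may vanish. It therefore needs
a calculus of ratios of power series, an induction along iterated Segre
maps, and an application of Artin's theorem, over an auxiliary field of
series, at each step of that induction.

None of these tools is needed here. Algebraic independence can be tested at
a general point, and there we may freeze $u$. A polynomial relation is a
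bilinear relation between two vectors of monomials. We enlarge these
vectors to a maximal pair of orthogonal subspaces. Each subspace is then a
rational function of the derivatives of the other, and a dimension argument
shows that both are algebraic, which gives the independence. Independence
in turn yields a single polynomial identity, and Theorem~\ref{t:main}
follows by approximating the coefficients of that identity.

Several ideas are borrowed. Transcendence bases are used in this way in
\cite{CMS99,MMZ03a,Mi12}. The elimination in Lemma~\ref{l:identity}
condenses that of \cite[Lemma~6.2]{MMZ03a} and \cite[Section~4]{Mi12}, and
the final use of Popescu's theorem follows \cite{LM10,Mi12}. The maximal
pair is a linear counterpart of Zaitsev's double reflection \cite{Z99}.
Propagating algebraicity of jets along Segre varieties goes back to
\cite{BER96}. We do it with a submanifold of maximal dimension, as in
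Krener's proof of Chow's theorem \cite{K74}. The Baire argument is the
classical one for separate algebraicity \cite{BM48}. What is new is the
proof of Proposition~\ref{p:indep} assembled from these ideas, and the
shorter route from it to the theorem. Apart from textbook facts, the only
result we quote without proof is Popescu's theorem; see also
Remark~\ref{r:popescu}.

Section~\ref{s:prelim} recalls Popescu's theorem, proves the propagation
lemma and fixes coordinates. The independence property is proved in
Section~\ref{s:indep}. In Section~\ref{s:identity} we derive the polynomial
identity and approximate it. Section~\ref{s:final} concludes.

\section{Preliminaries}\label{s:prelim}

\subsection{Nash functions and nested approximation}

An analytic function is \emph{Nash} if it is locally algebraic over the
field of rational functions. Nash functions are stable under arithmetic
operations, differentiation and composition, and the inverse function and
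constant rank theorems hold for them. An analytic function on a connected
Nash manifold that is Nash near one point is Nash everywhere.
Real-algebraic submanifolds are real Nash submanifolds, and
complex-algebraic maps are holomorphic Nash maps.

For $\mathbb K=\R$ or $\C$, let $\mathbb K\{x\}$ be the ring of convergent
power series and $\mathbb K\nash{x}$ its subring of Nash germs. The latter
is Noetherian. See \cite{BER99,BCR98} for these facts. A bar over a power
series conjugates its coefficients.

Let $x=(x_1,\dots,x_m)$ and $u=(u_1,\dots,u_c)$; either group may be empty.
We use the following case of the nested approximation theorem.

\begin{Thm}[Popescu \cite{P86}]\label{t:popescu}
Consider finitely many equations $P_i(x,u,t,y)=0$ with
$P_i\in\R\nash{x,u}[t,y]$, and a solution $t=T\in\R\{u\}^r$,
$y=H\in\R\{x,u\}^s$. For each $\ell$ there is a solution
$T^\ell\in\R\nash{u}^r$, $H^\ell\in\R\nash{x,u}^s$ with the same $\ell$-jet
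at $0$ as $(T,H)$.
\end{Thm}

\begin{Cor}\label{c:popescu}
Let $T\in\R\{u\}^r$ and $F\in\C\{x,u\}^n$. For each $\ell$ there are
$T^\ell\in\R\nash{u}^r$ and $F^\ell\in\C\nash{x,u}^n$, with the same
$\ell$-jets as $T$ and $F$, such that for all $P\in\C\nash{x,u}[t,X]$,
\begin{equation}\label{e:preserve}
P(x,u,T,F)=0\quad\Longrightarrow\quad P(x,u,T^\ell,F^\ell)=0 .
\end{equation}
\end{Cor}

\begin{proof}
The polynomials $P$ with $P(x,u,T,F)=0$ form a finitely generated ideal.
Split $F$ and the generators of this ideal into real and imaginary parts,
coefficient by coefficient, and apply Theorem~\ref{t:popescu}.
\end{proof}

\subsection{A propagation lemma}\label{ss:prop}

Let $\cS$ be a complex Nash manifold with two Nash submersions
$\pi,\pi'\colon\cS\to\C^m$. A \emph{$\pi$-function} is a holomorphic
function that is locally constant on the fibres of $\pi$, and likewise for
$\pi'$. A local holomorphic vector field is \emph{vertical} if it is
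tangent to the fibres of $\pi$ or to those of $\pi'$. Let
$\fg(q)\subset T_q\cS$ be the span of the values at $q$ of the vertical
fields and their iterated brackets.

Call a submanifold $Y\subset\cS$, not necessarily closed, \emph{transverse}
if $T_qY+\fg(q)=T_q\cS$ at some $q\in Y$. This equality then holds at all
nearby points of $Y$.

\begin{Lem}\label{l:prop}
Let $\cF$ be a family of $\pi$-functions and $\cF'$ a family of
$\pi'$-functions on $\cS$. Call a complex Nash submanifold $Y$ \emph{good}
if all members of $\cF\cup\cF'$ restrict to Nash functions on $Y$. Assume
that
\begin{enumerate}
\item[(i)] $Y$ is good as soon as all members of one of the two families
restrict to Nash functions on $Y$;
\item[(ii)] some transverse submanifold is good.
\end{enumerate}
Then some nonempty open subset of $\cS$ is good.
\end{Lem}

\begin{proof}
Choose a good transverse $Y$ of maximal dimension. After shrinking it, we
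may assume that $T_qY+\fg(q)=T_q\cS$ at every $q\in Y$, and that $\pi|_Y$
and $\pi'|_Y$ have constant rank.

Work near a point $q\in Y$. By the rank theorem, $\pi(Y)$ is a Nash
submanifold and $\pi|_Y$ has a Nash section $\sigma\colon\pi(Y)\to Y$
through $q$. The Nash submanifold $\widetilde Y=\pi^{-1}(\pi(Y))$ contains
$Y$, so it is transverse. On $\widetilde Y$, each $h\in\cF$ equals
$(h|_Y)\circ\sigma\circ\pi$, which is Nash. Thus $\widetilde Y$ is good by
(i), and $\widetilde Y=Y$ near $q$ by maximality.

Hence the fields tangent to the fibres of $\pi$ are tangent to $Y$. The
same holds for $\pi'$, and therefore for all brackets. So
$\fg(q)\subset T_qY$, and transversality shows that $Y$ is open.
\end{proof}

\subsection{Generic submanifolds and their CR orbits}\label{ss:orbits}

Let $M\subset\C^N$ be a generic real-algebraic submanifold through $0$,
defined by Nash equations $r(Z,\bar Z)=0$ with independent differentials.
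Its complexification $\cM$ is the germ at $0$ of the complex Nash manifold
$\{r(Z,\zeta)=0\}\subset\C^N\times\C^N$. Since $M$ is generic, the maps
$\pi(Z,\zeta)=Z$ and $\pi'(Z,\zeta)=\zeta$ are submersions on $\cM$, so the
notions of \S\ref{ss:prop} apply.

We identify $M$ with $\{\zeta=\bar Z\}\subset\cM$. Real-analytic germs on
$M$ extend uniquely to holomorphic germs on $\cM$. Along $M$ we have
$\ker d\pi=T^{0,1}M$ and $\ker d\pi'=T^{1,0}M$. By Nagano's theorem (see
\cite{BER99}), for $q\in M$ the space $\fg(q)$ is the complexified tangent
space of the CR orbit at $q$.

The next lemma is essentially \cite[Lemma~3.4.1]{BER96}. We include a proof
because it follows quickly from Lemma~\ref{l:prop}.

\begin{Lem}\label{l:coord}
Suppose that all CR orbits have codimension $c$ in $M$. Then there are
holomorphic Nash coordinates $Z=(x,u)\in\C^m\times\C^c$, centred at $0$,
such that $u$ is real on $M$ and $\fg=\ker du$ on $\cM$.
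\end{Lem}

\begin{proof}
The Frobenius theorem gives a real-analytic submersion
$u\colon(M,0)\to(\R^c,0)$ whose fibres are the orbits. Choose a Nash map
$\tau\colon(\R^c,0)\to(M,0)$ such that $u\circ\tau$ is invertible.
Replacing $u$ by $(u\circ\tau)^{-1}\circ u$, we may assume that
$u\circ\tau$ is the identity.

Complexify $u$ and $\tau$. The vertical fields annihilate $u$ along $M$,
hence on $\cM$. Therefore $\fg\subset\ker du$, with equality at $0$ and so
near $0$. The components of $u$ are both $\pi$-functions and
$\pi'$-functions, and they are Nash on the transverse submanifold
parametrized by $\tau$. By Lemma~\ref{l:prop} with
$\cF=\cF'=\{u_1,\dots,u_c\}$, they are Nash on an open set, hence on $\cM$.
So $u$ is a Nash submersion depending on $Z$ alone, and we complete it to a
system of coordinates.
\end{proof}

In these coordinates the last $c$ components of $Z$ and $\zeta$ agree on
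$\cM$. We therefore write $Z=(x,u)$ and $\zeta=(\xi,u)$ there.

Each slice $\cM\cap\{u=u^0\}$ is a Nash manifold on which $x$ and $\xi$ are
submersions to $\C^m$. The vertical fields of $\cM$ restrict to vertical
fields of the slice. Since $\fg=\ker du$, \emph{the vertical fields of a
slice and their brackets span its tangent space at every point}.

\section{An independence property on the complexification}\label{s:indep}

In this section and the next, $M$ and the coordinates $(x,u)$ are as in
Lemma~\ref{l:coord}.

\subsection{Statement of the independence property}

\begin{Pro}\label{p:indep}
Let $g_1,\dots,g_e\in\C\{x,u\}$ be algebraically independent over
$\C\{u\}[x]$, and put $g=(g_1,\dots,g_e)$. Suppose that finitely many
$C_{\alpha\beta}\in\C\{u\}[x,\xi]$ satisfy
\[
\sum_{\alpha,\beta}C_{\alpha\beta}(x,\xi,u)\,g(x,u)^\alpha\,
\bar g(\xi,u)^\beta=0\quad\text{on }\cM .
\]
Then each $C_{\alpha\beta}$ vanishes on $\cM$.
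\end{Pro}

\subsection{Proof of Proposition~\ref{p:indep}}

We first prove a linear statement without parameters. Say that finitely
many holomorphic functions on an open subset of $\C^m$ are
\emph{Nash independent} if, at every point, their germs are linearly
independent over the ring of Nash germs at that point.

\begin{Lem}\label{l:bilinear}
Let $\cS,\pi,\pi'$ be as in \S\ref{ss:prop}, with $\fg(q)=T_q\cS$ for all
$q$. Let $a=(a_1,\dots,a_r)$ be the pullback by $\pi$ of a Nash independent
family, and $b=(b_1,\dots,b_s)$ the pullback by $\pi'$ of a Nash
independent family. If $C$ is an $r\times s$ matrix of Nash functions on
$\cS$ and $a\,C\,b\tr=0$, then $C=0$.
\end{Lem}

\begin{proof}
The claim is local. We may thus assume that $\cS$ is connected and carries
two systems of Nash coordinates, $(x,y)$ with $x=\pi$ and $(\xi,\eta)$ with
$\xi=\pi'$. Put $L_k=\partial/\partial y_k$ in the first system and
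$L'_k=\partial/\partial\eta_k$ in the second. These are derivations of the
field $\Omega$ of quotients of holomorphic functions on $\cS$.

\smallskip
\emph{Step 1: a maximal pair.}
Consider the pairs of $\Omega$-linear spaces of row vectors
$V\subset\Omega^r$, $W\subset\Omega^s$ such that
\begin{equation}\label{e:pair}
a\in V,\quad b\in W,\quad L_kV\subset V,\quad L'_kW\subset W,\quad
V\,C\,W\tr=0
\end{equation}
for all $k$. One such pair is $(\Omega a,\Omega b)$. Choose one for which
$\dim V+\dim W$ is maximal.

Let $A$ and $B$ be the matrices in reduced row echelon form whose rows are
bases of $V$ and $W$. Applying $L_k$ to a row of $A$ gives a vector of $V$
whose entries in all pivot columns vanish, that is, the zero vector. The
same reasoning applies to $B$. Hence
\begin{equation}\label{e:const}
L_kA=0,\qquad L'_kB=0\qquad\text{for all }k.
\end{equation}

\smallskip
\emph{Step 2: each of $A$ and $B$ determines the other.}
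Let $\widetilde V$ be the space of solutions $v\in\Omega^r$ of the linear
system
\begin{equation}\label{e:system}
v\,L^\gamma(CB\tr)=0\qquad\text{for all multi-indices }\gamma .
\end{equation}
Differentiating $ACB\tr=0$ and using \eqref{e:const} shows that
$V\subset\widetilde V$. By the Leibniz rule
$L_k\widetilde V\subset\widetilde V$, and the case $\gamma=0$ gives
$\widetilde V\,C\,W\tr=0$. So $(\widetilde V,W)$ satisfies \eqref{e:pair},
and $\widetilde V=V$ by maximality.

By Gaussian elimination, the reduced echelon basis of the solution space of
a linear system has its entries in the field generated by the coefficients
of the system. Thus every entry of $A$ is a quotient of two polynomials,
with Nash coefficients, in finitely many derivatives of the entries of $B$.
By symmetry the same holds with $A$ and $B$ exchanged.

\smallskip
\emph{Step 3: $A$ and $B$ are Nash.}
Pass to a nonempty open set $U\subset\cS$ on which $A$ and $B$ are
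holomorphic and the finitely many denominators from Step~2 have no zeros.
Let $\cF$ consist of the entries of $A$ and all their partial derivatives
in the coordinates $(x,y)$. Define $\cF'$ in the same way from $B$ and
$(\xi,\eta)$. By \eqref{e:const}, these are families of $\pi$-functions and
$\pi'$-functions respectively.

Differentiate the formulas of Step~2. Since the two coordinate systems
differ by a Nash map, every member of either family is a quotient of
polynomials, with Nash coefficients, in members of the other, and the
denominator has no zeros on $U$. This gives condition (i) of
Lemma~\ref{l:prop}. Condition (ii) holds because any single point is good,
and is transverse since $\fg=T\cS$. Hence $A$ and $B$ are Nash on a
nonempty open set.

\smallskip
\emph{Step 4: conclusion.}
Let $p_j$ be the pivot column of the $j$th row of $A$. Since $a\in V$, we
have
\[
a_i=\sum_j A_{ji}\,a_{p_j}\qquad(1\le i\le r).
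\]
On a small open set, the $A_{ji}$ are Nash functions of $x$ alone. If some
column $i$ were not a pivot column, this relation would contradict Nash
independence. Therefore $V=\Omega^r$, and likewise $W=\Omega^s$. Now
\eqref{e:pair} gives $C=0$.
\end{proof}

\begin{proof}[Completion of the proof of Proposition~\ref{p:indep}]
Choose a polydisc $\Delta_x\times\Delta_u$ centred at $0$ on which $g$ is
holomorphic, such that the coefficients of the $C_{\alpha\beta}$ are
holomorphic on $\Delta_u$. Take a small connected representative of $\cM$
that $\pi$ and $\pi'$ map into this polydisc.

For each $d$, the monomials in $(x,g)$ of degree at most $d$ are linearly
independent over $\C\{u\}$. Expand them in powers of $x$. The coefficients
form a matrix of holomorphic functions on $\Delta_u$, with one row for each
monomial, and its rows are independent. So it has a maximal minor
$\delta_d(u)\not\equiv0$.

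The functions $\delta_d(u)\bar\delta_d(u)$ are holomorphic and not
identically zero on $\cM$. By Baire's theorem, the points $q\in\cM$ at
which none of them vanishes are dense. Fix such a point and let $u^0=u(q)$.

Since $\delta_d(u^0)\ne0$ for all $d$, the functions $g_i(\cdot,u^0)$ are
algebraically independent over $\C(x)$. They remain so over the Nash germs
at any point of $\Delta_x$, because these germs are algebraic over $\C(x)$.
Hence distinct monomials $g(\cdot,u^0)^\alpha$ are Nash independent. Using
$\bar\delta_d(u^0)\neq0$, we get the same for the monomials
$\bar g(\cdot,u^0)^\beta$.

The functions $C_{\alpha\beta}(x,\xi,u^0)$ are polynomials. We may
therefore apply Lemma~\ref{l:bilinear} to the slice $\cM\cap\{u=u^0\}$, and
it gives $C_{\alpha\beta}(q)=0$. As the points $q$ are dense, the
proposition follows.
\end{proof}

\section{A polynomial identity attached to a holomorphic map}
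\label{s:identity}

Fix $F\in\C\{x,u\}^n$ and a polynomial $\rho\in\C[X,Y]$, where
$X=(X_1,\dots,X_n)$ and $Y=(Y_1,\dots,Y_n)$, such that
\begin{equation}\label{e:rho}
\rho\bigl(F(x,u),\bar F(\xi,u)\bigr)=0\quad\text{on }\cM .
\end{equation}

\subsection{Construction of the identity}

Let $\cR=\C\{u\}[x,\xi,X,Y]$, and let $\cO$ be the integral domain of
holomorphic germs on $\cM$ at $0$. Denote by $\varepsilon\colon\cR\to\cO$
the substitution $X=F(x,u)$, $Y=\bar F(\xi,u)$, followed by restriction to
$\cM$. Thus $\varepsilon(\rho)=0$.

We call $P\in\cR$ an \emph{elementary relation} if it is of one of the
following kinds:
\begin{enumerate}
\item[(a)] $P\in\C\{u\}[x,X]$ and $P(x,u,F(x,u))=0$;
\item[(b)] $P\in\C\{u\}[\xi,Y]$ and $P(\xi,u,\bar F(\xi,u))=0$;
\item[(c)] $P\in\C\{u\}[x,\xi]$ and $P=0$ on $\cM$.
\end{enumerate}
Let $\fa\subset\cR$ be the ideal they generate.

\begin{Lem}\label{l:identity}
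There are $k\ge0$ and $G\in\cR$ such that $\rho^kG\in\fa$ and
$\varepsilon(G)\neq0$.
\end{Lem}

\begin{proof}
Number the components of $F$ so that $g=(F_1,\dots,F_e)$ is a maximal
subfamily algebraically independent over $\C\{u\}[x]$. Put
$X'=(X_1,\dots,X_e)$ and $Y'=(Y_1,\dots,Y_e)$. For each $j>e$ there is a
nonzero relation $P_j\in\C\{u\}[x,X',X_j]$ of kind (a). Its conjugate
$\bar P_j\in\C\{u\}[\xi,Y',Y_j]$ is of kind (b).

The relations of kind (c) form a prime ideal $I$ of $\C\{u\}[x,\xi]$. Let
$K$ be the fraction field of the domain
\[
D=\bigl(\C\{u\}[x,\xi]/I\bigr)[X',Y'] .
\]
Because $\pi$ and $\pi'$ are submersions, $I$ contains no nonzero element
of $\C\{u\}[x]$ or of $\C\{u\}[\xi]$. So $P_j$ and $\bar P_j$ remain
nonzero in $K[X_j]$ and $K[Y_j]$. Consequently the algebra
\[
K[X_{e+1},\dots,X_n,Y_{e+1},\dots,Y_n]\big/(P_j,\bar P_j:\ j>e)
\]
has finite dimension over $K$, and the powers of $\rho$ are linearly
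dependent in it. Clear denominators, factor out the lowest power of $\rho$
that occurs, and lift to $\cR$. This gives
\[
\rho^k\,(G_0+G_1\rho+\dots+G_d\rho^d)\in\fa,
\qquad G_i\in\C\{u\}[x,\xi,X',Y'],
\]
where $G_0$ is nonzero in $D$.

Let $G$ be the sum in parentheses. Since $\varepsilon(\rho)=0$, we have
$\varepsilon(G)=\varepsilon(G_0)$. This is nonzero by
Proposition~\ref{p:indep}, because some coefficient of $G_0$, as a
polynomial in $(X',Y')$, does not vanish on $\cM$.
\end{proof}

\subsection{Approximation of the identity}

\begin{Pro}\label{p:approx}
For all large $\ell$ there is $F^\ell\in\C\nash{x,u}^n$, with the same
$\ell$-jet as $F$, such that \eqref{e:rho} holds with $F^\ell$ in place of
$F$. Moreover, $F^\ell_j=F_j$ whenever $F_j$ is Nash.
\end{Pro}

\begin{proof}
By Lemma~\ref{l:identity}, we can write
\begin{equation}\label{e:identity}
\rho^kG=H_1R_1+\dots+H_\nu R_\nu
\end{equation}
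with $H_i\in\cR$ and elementary relations $R_i$. Only finitely many
elements of $\C\{u\}$ occur as coefficients of $G$, the $H_i$ and the
$R_i$. Write each of them as $T'+\sqrt{-1}\,T''$ with $T',T''\in\R\{u\}$,
and collect all these real series in a vector $T$. Then \eqref{e:identity}
holds in the subring $\cR_0=\C[T][x,\xi,X,Y]$ of $\cR$.

Let $T^\ell$ and $F^\ell$ be given by Corollary~\ref{c:popescu}. If $F_j$
is Nash, then \eqref{e:preserve} for $P=X_j-F_j(x,u)$ gives $F_j^\ell=F_j$.
Also by \eqref{e:preserve}, $T^\ell$ satisfies every polynomial relation
among the components of $T$. Hence the substitution
\[
T\mapsto T^\ell(u),\qquad X\mapsto F^\ell(x,u),\qquad
Y\mapsto\overline{F^\ell}(\xi,u),
\]
followed by restriction to $\cM$, is a well-defined homomorphism
$\varepsilon_\ell\colon\cR_0\to\cO$. For $P\in\cR_0$, the germs
$\varepsilon_\ell(P)$ and $\varepsilon(P)$ have the same $\ell$-jet.

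We claim that $\varepsilon_\ell(R_i)=0$ for each $i$. Write
$R_i=Q|_{t=T(u)}$, where $Q$ is a complex polynomial in $t$ and in the
variables among $x,\xi,X,Y$ that occur in $R_i$.
\begin{enumerate}
\item[(a)] Here $Q(T,x,F)=0$, and the claim is \eqref{e:preserve}.
\item[(b)] Since $T$ has real coefficients, conjugation gives
$\bar Q(T,x,F)=0$. Apply \eqref{e:preserve} and conjugate back, using that
$T^\ell$ also has real coefficients.
\item[(c)] Complete $u$ to Nash coordinates $(s,u)$ on $\cM$ centred at
$0$, and expand
\[
Q\bigl(t,x(s,u),\xi(s,u)\bigr)=\sum_\gamma Q_\gamma(u,t)\,s^\gamma,
\qquad Q_\gamma\in\C\nash{u}[t].
\]
Since $R_i$ vanishes on $\cM$, we have $Q_\gamma(u,T)=0$ for all $\gamma$.
By \eqref{e:preserve}, $Q_\gamma(u,T^\ell)=0$ for all $\gamma$, which is
the claim.
\end{enumerate}

Applying $\varepsilon_\ell$ to \eqref{e:identity} now gives
$\varepsilon_\ell(\rho)^k\,\varepsilon_\ell(G)=0$. As
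$\varepsilon(G)\neq0$, we have $\varepsilon_\ell(G)\ne0$ for all large
$\ell$. Since $\cO$ is a domain, $\varepsilon_\ell(\rho)=0$ for these
$\ell$.
\end{proof}

\section{Proof of Theorems~\ref{t:main} and~\ref{t:min}}\label{s:final}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $p$, $S'$ and $f$ be as in the definition of the approximation
property. It suffices to treat large $\ell$. Taking a sum of squares, we
write $S'=\{X\in\C^{N+N'}:\rho(X,\bar X)=0\}$ for a single polynomial
$\rho$.

Since $M$ is CR, the projection of its complexification to $\C^N$ has
constant rank near $p$. The image is a complex Nash submanifold in which
$M$ is generic (see \cite{BER99}). Straighten this submanifold and apply
Lemma~\ref{l:coord} inside it. We obtain holomorphic Nash coordinates
$(x,u,w)$ centred at $p$ in which $M$ is a generic submanifold of
$\{w=0\}$ and $(x,u)$ are as in that lemma. If $M$ is generic in $\C^N$,
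there are no variables $w$.

Let $\iota(x,u,w)$ be the Nash map giving the original coordinates, and
regard $f$ as a function of $(x,u,w)$. Put
\[
F(x,u)=\bigl(\iota(x,u,0),\,f(x,u,0)\bigr).
\]
The hypothesis on $f$ says that $\rho(F,\overline F)=0$ on $M$, and
complexifying gives \eqref{e:rho}. Proposition~\ref{p:approx} provides Nash
maps $F^\ell$ with $F^\ell(M)\subset S'$. They keep the Nash components of
$F$, so
\[
F^\ell(x,u)=\bigl(\iota(x,u,0),\,f_0^\ell(x,u)\bigr).
\]

Let $f^\ell$ be the sum of $f_0^\ell(x,u)$ and the Taylor polynomial of
order $\ell$ of $f(x,u,w)-f(x,u,0)$. This polynomial vanishes on
$\{w=0\}$, hence on $M$. So $f^\ell$ is complex-algebraic, has the same
$\ell$-jet at $p$ as $f$, and its graph over $M$ lies in $S'$ near $p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:min}]
If $M$ is connected and minimal somewhere, then by analyticity $\fg=T\cM$
on a dense open subset of the complexification at any point of $M$. Repeat
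the proof above with $c=0$. The equality $\fg=\ker du$ is needed only in
the proof of Proposition~\ref{p:indep}, and there it is enough to apply
Lemma~\ref{l:bilinear} to this dense open subset.

A connected hypersurface is either minimal somewhere or has all its orbits
of codimension one. In the second case Theorem~\ref{t:main} applies.
\end{proof}

\begin{Rem}\label{r:popescu}
Every proof of Theorem~\ref{t:main} must use or reprove some form of nested
approximation. Take $M=\C^m\times\R^c$ and $f=(T,F)$ as in
Corollary~\ref{c:popescu}. Define $S'$ by $\operatorname{Im}t=0$ together
with polynomial relations $P(x,u,t,X)=0$ satisfied by $(T,F)$. A
holomorphic function that is real on $M$ depends on $u$ alone and has real
coefficients. So in this flat case Theorem~\ref{t:main} gives back
Corollary~\ref{c:popescu} for relations with polynomial coefficients.
\end{Rem}

\begin{thebibliography}{MMZ03b}

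\bibitem[A69]{A69}
M.~Artin: Algebraic approximation of structures over complete local rings.
{\em Inst. Hautes \'Etudes Sci. Publ. Math.} {\bf 36} (1969), 23--58.

\bibitem[BER96]{BER96}
M.S.~Baouendi; P.~Ebenfelt; L.P.~Rothschild: Algebraicity of holomorphic
mappings between real algebraic sets in $\C^n$. {\em Acta Math.} {\bf 177}
(1996), 225--273.

\bibitem[BER99]{BER99}
M.S.~Baouendi; P.~Ebenfelt; L.P.~Rothschild: {\em Real Submanifolds in
Complex Space and Their Mappings}. Princeton Math. Series {\bf 47},
Princeton Univ. Press, 1999.

\bibitem[BCR98]{BCR98}
J.~Bochnak; M.~Coste; M.-F.~Roy: {\em Real Algebraic Geometry}. Ergeb.
Math. Grenzgeb. (3) {\bf 36}, Springer, 1998.

\bibitem[BM48]{BM48}
S.~Bochner; W.T.~Martin: {\em Several Complex Variables}. Princeton Univ.
Press, 1948.

\bibitem[CMS99]{CMS99}
B.~Coupet; F.~Meylan; A.~Sukhov: Holomorphic maps of algebraic CR
manifolds. {\em Int. Math. Res. Not.} (1999), no.~1, 1--29.

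\bibitem[K74]{K74}
A.J.~Krener: A generalization of Chow's theorem and the bang-bang theorem
to nonlinear control problems. {\em SIAM J. Control} {\bf 12} (1974),
43--52.

\bibitem[LM10]{LM10}
B.~Lamel; N.~Mir: Holomorphic versus algebraic equivalence for deformations
of real-algebraic Cauchy--Riemann manifolds. {\em Comm. Anal. Geom.}
{\bf 18} (2010), 891--925.

\bibitem[MMZ03a]{MMZ03a}
F.~Meylan; N.~Mir; D.~Zaitsev: Approximation and convergence of formal
CR-mappings. {\em Int. Math. Res. Not.} (2003), no.~4, 211--242.

\bibitem[MMZ03b]{MMZ03b}
F.~Meylan; N.~Mir; D.~Zaitsev: On some rigidity properties of mappings
between CR-submanifolds in complex space. {\em Journ\'ees ``\'Equations aux
D\'eriv\'ees Partielles''}, Exp. No. XII, Univ. Nantes, 2003.

\bibitem[Mi12]{Mi12}
N.~Mir: Algebraic approximation in CR geometry. {\em J. Math. Pures Appl.}
{\bf 98} (2012), 72--88. Statement numbers refer to arXiv:1202.2463.

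\bibitem[Mi14]{Mi14}
N.~Mir: Artin's approximation theorems and Cauchy-Riemann geometry.
{\em Methods Appl. Anal.} {\bf 21} (2014), 481--502.

\bibitem[P86]{P86}
D.~Popescu: General N\'eron desingularization and approximation.
{\em Nagoya Math. J.} {\bf 104} (1986), 85--115.

\bibitem[R19]{R19}
G.~Rond: Transcendental holomorphic maps between real algebraic manifolds
in a complex space. arXiv:1905.06222 (2019).

\bibitem[W77]{W77}
S.M.~Webster: On the mapping problem for algebraic real hypersurfaces.
{\em Invent. Math.} {\bf 43} (1977), 53--68.

\bibitem[Z99]{Z99}
D.~Zaitsev: Algebraicity of local holomorphisms between real-algebraic
submanifolds of complex spaces. {\em Acta Math.} {\bf 183} (1999),
273--305.

\end{thebibliography}

\end{document}
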